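\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Lsm}{\mathcal{LSM}}
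\newcommand{\Tsm}{TSM}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}

\title{Skeletons of stable maps: Rational curves in log homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the skeleton of the space of genus $0$ logarithmic stable maps to a projective toroidal variety with globally generated logarithmic tangent bundle. When the acting group is linear, the skeleton is a moduli space of balanced trees with colored legs, some of which carry signs. The general case is a finite quotient of this one. This extends Ranganathan's theorem on toric targets, and includes all toroidal compactifications of spherical homogeneous spaces. We determine exactly when the signs can be omitted: for a reductive group, this happens if and only if no spherical root is twice a simple root. We also show that every balanced tree is the tropicalization of a rational curve.
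\end{abstract}

\maketitle

\section{Introduction}

A projective toroidal variety is \emph{log homogeneous} if its logarithmic tangent bundle is globally generated. Examples are toric varieties, flag varieties, wonderful compactifications of groups and symmetric spaces, and projective space with any set of coordinate hyperplanes. For toric varieties, where this bundle is trivial, Ranganathan proved that the skeleton of the space of genus $0$ logarithmic stable maps is the space of tropical stable maps~\cite[Theorem A]{R17}. We extend his theorem to all log homogeneous targets. We begin with an informal account of the results.

\subsection*{I. A tropical model for the skeleton} A log homogeneous variety has a fan $\Delta$, which is usually not complete. Tropical curves in $\Delta$ are balanced only after one adds legs that record intersections with certain divisors in the strata, called colors. Legs of one particular kind of color, which we call quadratic, must also be given signs, up to two elementary moves. The moduli space of these objects is the skeleton. In particular, they index the strata of the space of logarithmic stable maps. See Theorem~\ref{thm:A}.

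\subsection*{II. The exact range of faithful tropicalization} Without quadratic colors there are no signs, and a stratum is determined by its tree, its slopes and the classes of its components. With a quadratic color, this fails for some discrete data. The simplest such target is the plane with a smooth conic. See Theorem~\ref{thm:B}.

\subsection*{III. Realizability} In genus $0$, balancing is the only obstruction to lifting a tropical curve. This gives a converse to the balancing condition of spherical tropical geometry. See Theorem~\ref{thm:C}.

\subsection{Formal statement of results}

We work over $\CC$ with the trivial valuation. Let $X$ be a projective toroidal embedding without self-intersection, possibly singular. Let $G$ be a connected linear algebraic group that acts on $X$, preserves the boundary, and is such that
\[
\mathfrak g\otimes\cO_X\to T_X^{\log}
\]
is surjective. We do not assume that $G$ is reductive. Groups that are not linear are treated in Section~\ref{sec:albanese}.

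Let $\Gamma$ consist of $n$ contact orders and a numerical curve class, and let $\Lsm_\Gamma(X)$ be the stack of genus $0$ logarithmic stable maps with these data. It is proper and toroidal, so there is a deformation retraction $\mathbf p$ of its analytification onto a skeleton $\overline\fS$. In Sections~\ref{sec:trop} and~\ref{sec:signs} we define the space $\Tsm_\Gamma(\Delta)$ of tropical stable maps and the space $\Tsm^\pm_\Gamma(\Delta)$ of signed ones. Both are built combinatorially from the fan and the colors.

\begin{mainthm}\label{thm:A}
For every $\Gamma$ there is an isomorphism $\trop_\fS$ of extended generalized cone complexes with integral structure that fits into a commutative diagram
\[
\begin{tikzcd}
\Lsm^\an_\Gamma(X)\arrow{r}{\trop}\arrow[swap]{d}{\mathbf p} & \Tsm_\Gamma(\Delta)\\
\overline\fS\arrow{r}{\trop_\fS}[swap]{\sim} & \Tsm^\pm_\Gamma(\Delta).\arrow[swap]{u}{\text{forget signs}}
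\end{tikzcd}
\]
\end{mainthm}

If $G$ is a torus there are no colors, and this is~\cite[Theorem A]{R17}. The next result says exactly when that theorem holds without signs. Let $R$ be the unipotent radical of $G$. For each stratum $O\subset X$, the quotient $O/R$ is a spherical homogeneous space for $G/R$. The \emph{quadratic colors} of $O$ are the preimages of the colors of $O/R$ of type $(2a)$, also known as type $(a')$ or type $N$.

\begin{mainthm}\label{thm:B}
The following are equivalent.
\begin{enumerate}
\item For every $\Gamma$, the map $\overline\fS\to\Tsm_\Gamma(\Delta)$ is an isomorphism.
\item No stratum of $X$ has a quadratic color.
\end{enumerate}
If $G$ is reductive, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item No spherical root of the open orbit is twice a simple root.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:C}
\leavevmode
\begin{enumerate}
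\item Every tropical stable map to $\Delta$ is the tropicalization of a map $\PP^1\to X$, defined over a valued field, that sends the complement of the marked points into the open stratum.
\item Let $X$ be a projective toroidal $(H\times H)$-equivariant compactification of a connected reductive group $H$. Then $\overline\fS\cong\Tsm_\Gamma(\Delta)$ for every $\Gamma$. If $|\Delta|$ is identified with the dominant Weyl chamber, a vertex can be balanced by color legs if and only if the sum of its outgoing slopes is a nonnegative integer combination of simple coroots.
\end{enumerate}
\end{mainthm}

The proof of Theorem~\ref{thm:A} compares maps to $X$ with maps to a toric variety. A general translate of a stable map meets the colors transversally. Composing it with the eigenfunctions of a Borel subgroup then gives a map to a toric variety with extra marked points, which we call its shadow. The original map is a section of a fibration whose general fiber is an orbit of a unipotent group. On a rational curve, the existence of such sections and the connectedness of their moduli are local questions. A computation with $\SL_2$ leaves one discrete invariant, namely a square root at each point lying on a quadratic color. The two moves on signs describe the monodromy of these square roots.

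\subsection{Related results and future directions}

The closest earlier work is~\cite{R17}, which builds on Thuillier~\cite{Thu07} and on Abramovich, Caporaso and Payne~\cite{ACP15}. Ranganathan and Wise recast the toric case in terms of the logarithmic multiplicative group~\cite{RW20}, and our description of shadows follows theirs. In genus $1$, Ranganathan, Santos-Parker and Wise describe the skeleton for toric targets up to a finite map~\cite{RSW19}.

Some non-toric cases of Theorem~\ref{thm:A} were known. For flag varieties it amounts to the irreducibility theorems of Thomsen~\cite{Tho98} and of Kim and Pandharipande~\cite{KP01}. For $\PP^r$ with one hyperplane it is proved by Kennedy-Hunt, Nabijou, Shafi and Zheng~\cite{KNSZ}. Chen and Zhu prove that $\Lsm_\Gamma(X)$ is irreducible, when nonempty, for wonderful compactifications with all colors of type $(b)$~\cite{CZa}, and they study nonemptiness in~\cite{CZb}. These results concern the open stratum of the moduli space, that is, the origin of the skeleton. We take from~\cite{KP01,CZa} the use of Kleiman's theorem to put a map in general position with respect to the colors.

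Log homogeneous varieties were introduced by Brion~\cite{Br07}. Spherical tropicalization is due to Tevelev and Vogiannou~\cite{TV21}, and it agrees with toroidal tropicalization by~\cite{CU25}. Coles proved a balancing condition with color terms for curves over a trivially valued field~\cite{Col25}. The idea of studying a curve in a spherical variety through its divisor of colors comes from the theory of Zastava spaces, see~\cite{GN10,SW22}.

We do not extend the other two theorems of~\cite{R17}, on toric embeddings of the moduli space and on enumerative invariants. It would be interesting to use Theorem~\ref{thm:A} to express the genus $0$ logarithmic invariants of $X$ through those of flag varieties.

\section{Preliminaries}

\subsection{Skeletons and logarithmic stable maps}\label{sec:skeletons}

Let $\mathcal X$ be a proper toroidal Deligne--Mumford stack. A point $x$ has a cone $\Hom(\overline\cM_x,\RR_{\geq0})$. A path in a stratum induces an isomorphism between the cones of its endpoints. The faces of the cone of $x$ are the cones of the points near $x$. The colimit along these two kinds of maps is a generalized cone complex $\fS$, and $\mathcal X^\an$ deformation retracts onto its canonical compactification $\overline\fS$, see~\cite{Thu07} and~\cite[Section 6]{ACP15}. The retraction extends a point over its valuation ring and takes the valuations of the monomials at the closed point.

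The stack $\Lsm_\Gamma(X)$ of minimal logarithmic stable maps is proper and Deligne--Mumford~\cite{AC14,ACMW17,GS13}. The cone of a map $f\colon C\to X$ is the cone of tropical maps with the same dual graph, cones and slopes as $f$, see~\cite[Section 1]{GS13}. Obstructions to deforming $f$ along a deformation of the logarithmic curve $C$ lie in $H^1(C,f^*T_X^{\log})$, see~\cite[Section 5]{GS13}. This group vanishes, because $C$ has genus $0$ and $T_X^{\log}$ is globally generated. Hence $\Lsm_\Gamma(X)$ is toroidal, and in particular its strata are smooth.

\subsection{The fan of a log homogeneous variety}

The facts in this subsection are variants of the local structure theorem for spherical varieties, compare~\cite[Section 3]{Br07}. We include proofs because $X$ may be singular and $G$ need not be reductive.

Fix a Levi decomposition $G=R\rtimes L$ and a Borel subgroup $B=TU$ of $L$, with maximal torus $T$ and unipotent radical $U$. Then $B^+=RB$ is a Borel subgroup of $G$, with unipotent radical $U^+=RU$. An \emph{eigenfunction} is a nonzero rational function that is an eigenvector for $B$.

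Let $\Delta$ be the cone complex of $X$. For $\sigma\in\Delta$, write $O_\sigma$ for the stratum, $V_\sigma$ for its closure, which is normal, and $\overline\cM_\sigma$ for the characteristic monoid along $O_\sigma$. The retractions of $\cM_X^\gp|_{O_\sigma}$ onto $\cO^\times$ form a torsor
\[
Y_\sigma\to O_\sigma
\]
under the torus $T_\sigma=\Hom(\overline\cM_\sigma^\gp,\Gm)$. The tangent bundle of $Y_\sigma$ is the pullback of $T_X^{\log}$, so $G$ acts transitively on $Y_\sigma$. For reductive $G$, the $Y_\sigma$ are the boundary degenerations of~\cite{SV17}. Let $X_B\subset X$ be the open set where $\mathfrak b\otimes\cO_X\to T_X^{\log}$ is surjective.

\begin{lemma}\label{lem:open}
The set $X_B$ meets every stratum. Its preimage $Y_\sigma^\circ$ in $Y_\sigma$ is a dense $B$-orbit.
\end{lemma}

\begin{proof}
The preimage of $X_B$ is the union of the open $B$-orbits in the irreducible variety $Y_\sigma$, so only the first claim needs proof. Since $X_B$ is open, we may assume that the stratum is closed. It is then a flag variety $G/P$, and we choose the base point in the open $B$-orbit. The group $P$ acts on the fiber of $Y_\sigma$ through a surjection $P\to T_\sigma$. As $B\cap P$ contains a maximal torus of $P$, it also surjects onto $T_\sigma$. Thus $B$ has an open orbit in $Y_\sigma$.
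\end{proof}

Let $M$ be the lattice of weights of eigenfunctions on $X$, let $N$ be its dual, and put $A=\Hom(M,\Gm)$. Let $\chi^m$ be the eigenfunction of weight $m$ that equals $1$ at a fixed point of the open $B$-orbit. It is a section of $\cM_X^\gp$ over $X_B$. It therefore induces an eigenfunction $\chi^m_\sigma$ of weight $m$ on each $Y_\sigma$. Together these define a $B$-equivariant map $\pi_\sigma\colon Y_\sigma^\circ\to A$.

\begin{lemma}\label{lem:fan}
The maps $M\to\overline\cM_\sigma^\gp$ are surjective, and their duals realize $\Delta$ as a fan in $N_\RR$. Every eigenfunction on $Y_\sigma$ has weight in $M$, and the fibers of $\pi_\sigma$ are $U$-orbits.
\end{lemma}

\begin{proof}
Let $\cL$ be an ample $L$-linearized line bundle on $X$, and let $k\gg0$. Given $\bar m\in\overline\cM_\sigma$, choose a Weil divisor $F$ supported on the boundary whose local equation along $O_\sigma$ has class $\bar m$. The sections of $\cL^k(-F)$ that fail to generate it at the generic point of $O_\sigma$ form a proper $L$-submodule. By complete reducibility, some $B$-eigenvector lies outside this submodule. The same holds for $\cL^k$. The ratio of the two eigenvectors is an eigenfunction with class $\bar m$, which proves surjectivity.

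Distinct rational points of $\Delta$ give distinct $L$-invariant valuations of $\CC(X)$. Such a valuation is determined by its values on eigenfunctions~\cite[Corollary 1.8]{Kn91}. So $|\Delta|\to N_\RR$ is injective, and $\Delta$ is a fan.

Let $h$ be an eigenfunction on $Y_\sigma$. Its weight determines it up to a scalar, so it is also an eigenvector for $T_\sigma$. After dividing by some $\chi_\sigma^m$, we may assume that it is a function on $O_\sigma$. The sections $s$ of $\cL^k|_{V_\sigma}$ with $hs$ regular form a nonzero $B$-module, and we choose an eigenvector $s$ in it. Both $s$ and $hs$ lift to eigenvectors in $H^0(X,\cL^k)$, by Serre vanishing and complete reducibility. Thus the weight of $h$ lies in $M$. Finally, the quotient of a $B$-orbit by $U$ is the torus whose characters are the weights of its eigenfunctions.
\end{proof}

Let $\cA$ be the stack quotient by $A$ of the toric variety with fan $\Delta$. The natural map $X\to\cA$ is strict, smooth and $G$-invariant, and its fibers are the $Y_\sigma$.

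\subsection{Colors}\label{sec:colors}

A \emph{color} of $\sigma$ is a $B$-stable prime divisor $D\subset O_\sigma$. Let $\cD_\sigma$ be the set of colors of $\sigma$. A spherical variety has finitely many $B$-orbits~\cite{Kn95}, so $D$ contains a dense $B$-orbit $D^\circ$. We use the same symbols for the preimages of $D$ and $D^\circ$ in $Y_\sigma$. Define $\rho(D)\in N$ by
\[
\langle m,\rho(D)\rangle=\operatorname{ord}_D\chi_\sigma^m .
\]
The closure $\overline D\subset V_\sigma$ is disjoint from $X_B$, so it contains no stratum. Its $G$-translates are linearly equivalent to it and have no common point. Hence $\overline D$ is Cartier and base point free. If $\sigma$ is a face of $\tau$, we write
\[
\overline D|_{O_\tau}=\sum_{E\in\cD_\tau}[D:E]\,E .
\]
Locally on $X$, the function $\chi^m$ is a monomial times an equation for $\sum_{D\in\cD_0}\langle m,\rho(D)\rangle\overline D$. Restricting this Cartier divisor first to $V_\sigma$ and then to $O_\tau$ gives
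\begin{equation}\label{eq:rho}
\rho(E)=\sum_{D\in\cD_\sigma}[D:E]\,\rho(D)\qquad(E\in\cD_\tau).
\end{equation}

Let $M_\sigma^+\subset M$ consist of the $m$ for which $\chi_\sigma^m$ is $R$-invariant, and put $A_\sigma^+=\Hom(M_\sigma^+,\Gm)$. The fibers of $B^+Y_\sigma^\circ\to A_\sigma^+$ are $U^+$-orbits. If a color $D$ is not $R$-stable, then $D^\circ\subset B^+Y_\sigma^\circ$, and $\rho(D)$ vanishes on $M_\sigma^+$.

Suppose that $D$ is $R$-stable. Since it is not $G$-stable, it is \emph{moved} by some simple root $\alpha$. This means that it is not stable under the corresponding minimal parabolic subgroup $P_\alpha\supset B^+$ of $G$. Fix the homomorphism $\SL_2\to L$ attached to $\alpha$. Let $Y_\sigma^\alpha$ be the open $P_\alpha$-orbit in $Y_\sigma$, and let $Z$ be its quotient by the connected solvable radical of $P_\alpha$. Then $Z$ is a spherical homogeneous space for $\SL_2$, and $B^+D^\circ$ is the preimage of a divisor $D_Z\subset Z$ that is an orbit of the Borel subgroup. The possibilities are as follows, see~\cite[Section 2]{Kn14}.
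\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{llll}
 & Z & D_Z & \text{generating eigenfunction}\\ \hline
\text{(i)} & \PP^1 & z=0 & 1\\
\text{(ii)} & (\mathbb A^2\setminus 0)/\mu_k & z=0 & z^k\\
\text{(iii)} & \PP^1\times\PP^1\setminus\{z=z'\} & z=0\ \text{ or }\ z'=0 & zz'/(z-z')\\
\text{(iv)} & \PP^2\setminus\{\delta=0\} & a=0 & a^2/\delta
\end{array}
\]
In the last row, $a,b,c$ are the coefficients of a binary quadratic form and $\delta=b^2-4ac$. In cases (iii) and (iv), the group of equivariant automorphisms of $Z$ is finite, so $T_\sigma$ acts trivially on $Z$. Thus case (iv) occurs for $Y_\sigma$ if and only if it occurs for $O_\sigma$.

\begin{definition}
The color $D$ is \textbf{quadratic} if it is $R$-stable and case (iv) holds. We then put $\gamma_D=2\alpha$.
\end{definition}

We use two standard facts, applied to $O_\sigma/R$. A quadratic color is moved by only one simple root~\cite[Lemma 2.5]{Kn14}. Case (iv) holds if and only if $2\alpha$ is a spherical root, and in that case $2\alpha$ vanishes on a facet of the cone of invariant valuations~\cite[Sections 3 and 4]{Kn14}.

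If $D$ is quadratic, the table gives
\begin{equation}\label{eq:gamma}
\chi_\sigma^{\gamma_D}=\kappa_D\,a^2/\delta,\qquad \gamma_D\in M_\sigma^+\cap\sigma^\perp,\qquad\langle\gamma_D,\rho(D)\rangle=2,\qquad\alpha\notin M,
\end{equation}
for a constant $\kappa_D\neq0$. The last statement holds because $a^2/\delta$ is not a square on $Z$ and the fibers of $Y_\sigma^\alpha\to Z$ are connected. We fix square roots $\sqrt{\kappa_D}$ that depend only on the numbers $\kappa_D$.

For an $R$-stable color $D$, let $N_D^\times$ be the normal bundle of $B^+D^\circ$ in $Y_\sigma$ with its zero section removed. The leading coefficients of the $\chi_\sigma^m$ along $D$ define a $B^+$-equivariant map $N_D^\times\to A_\sigma^+$.

\begin{lemma}\label{lem:local}
If $D$ is not quadratic, the fibers of $N_D^\times\to A_\sigma^+$ are connected. If $D$ is quadratic, each fiber has two connected components, distinguished by the leading coefficient of $a/b$.
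\end{lemma}

\begin{proof}
Dividing $Y_\sigma^\alpha$ by the unipotent radical of $P_\alpha$ is a smooth map with connected fibers, and it does not change $A_\sigma^+$. The result is a torsor over $Z$ under a torus $T'$. The maximal unipotent subgroup of $\SL_2$ acts freely on the open Borel orbit of $Z$. Hence $A_\sigma^+$ is a $T'$-torsor over the corresponding torus for $Z$. The map of punctured normal bundles is a $T'$-torsor as well, and the leading coefficient map is $T'$-equivariant. We may therefore compute on $Z$. In cases (i) and (ii) the fiber is $\Gm$. In case (iii) it is $\mathbb A^1$. In case (iv) the leading term of the eigenfunction is $(a/b)^2$, and the fiber consists of two copies of $\mathbb A^1$.
\end{proof}

We next follow a quadratic color $D\in\cD_\sigma$ into the boundary. The line bundle $\cO(\overline D)$ has a unique $\SL_2$-linearization. On the open $P_\alpha$-orbit it is the pullback of $\cO_{\PP^2}(1)$, and its canonical section is $a$. So $a,b,c$ extend to sections on $V_\sigma$. They have no common zero on $\Omega=V_\sigma\cap P_\alpha X_B$, and they define a $P_\alpha$-equivariant morphism
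\[
\psi=(a:b:c)\colon\Omega\to\PP^2 .
\]

\begin{lemma}\label{lem:special}
Let $D\in\cD_\sigma$ be quadratic, and let $\sigma$ be a face of $\tau$. There is a unique $E\in\cD_\tau$ with $[D:E]>0$. It satisfies $E^\circ\subset\Omega$, and $[D':E]=0$ for every other $D'\in\cD_\sigma$. Moreover, one of the following holds.
\begin{enumerate}
\item The section $\delta$ has no zero on $\Omega\cap O_\tau$, the color $E$ is quadratic with the same $\gamma$, $\kappa$ and $\psi$ as $D$, and $[D:E]=1$.
\item The section $\delta$ vanishes on $O_\tau$, the color $E$ is not quadratic, and $[D:E]=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component of $\overline D\cap O_\tau$ is stable under $B^+$ and under $P_\beta$ for $\beta\neq\alpha$. It is therefore moved by $\alpha$, and so it meets the open $P_\alpha$-orbit $\Omega\cap O_\tau$. The map $\psi$ sends this orbit smoothly onto either the conic $\delta=0$ or its complement.

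If the image is the complement, then $Y_\tau$ falls under case (iii) or (iv). Case (iii) would give $\alpha\in M$ by Lemma~\ref{lem:fan}, contrary to~\eqref{eq:gamma}. This gives (1). If the image is the conic $P_\alpha/B^+$, then the fibers of $\psi$ are connected and case (iv) is impossible. The line $a=0$ is tangent to the conic, and this gives (2).

It remains to consider $D'\ne D$. Apply the table to the open $L$-orbit in $Y_\sigma$. It shows that for general $y$, at most two points $g$ of the line $B\backslash(L\cap P_\alpha)$ satisfy $gy\notin Y_\sigma^\circ$. Each color that is not $\SL_2$-stable accounts for at least one such point, and distinct colors account for distinct points. Since $D$ accounts for two, $D'$ is $\SL_2$-stable. If $\overline{D'}$ contained $E$, it would contain $\SL_2E$ and hence the stratum $O_\tau$, which is impossible.
\end{proof}

\subsection{Sections of unipotent fibrations}

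The next lemma is a form of strong approximation for unipotent groups on the projective line.

\begin{lemma}\label{lem:sections}
Let $\cE\to\PP^1$ be smooth and quasi-projective. Suppose that a unipotent group $J$ acts on $\cE$ over $\PP^1$, and that the fibers outside a finite set $S$ are $J$-orbits. For $p\in S$, let $\Phi_p\subset\cE_p$ be a nonempty irreducible $J$-stable subvariety. Then the space of sections $f$ with $f(p)\in\Phi_p$ for all $p\in S$ is nonempty and connected.
\end{lemma}

\begin{proof}
We may enlarge $S$, taking $\Phi_p=\cE_p$ at the new points. Let $F=\CC(\PP^1)$, and let $z_p$ be a coordinate at $p$. The generic fiber $\cE_F$ is homogeneous under a split unipotent group, so it has an $F$-point $f_0$, see~\cite[Theorem 15.11]{Bor91}. The orbit map $J_F\to\cE_F$ of $f_0$ is a torsor under a unipotent group over an affine base. It thus has a section $s$, which we choose with $s(f_0)=1$. Enlarge $S$ so that it is nonempty and $f_0$ is regular outside $S$.

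Let $\Lambda$ be the coordinate ring of an affine variety. Suppose that we are given families of formal sections
\[
\varphi_p\colon\spec\Lambda[[z_p]]\to\cE\qquad(p\in S),
\]
with values in $\Phi_p$ at $z_p=0$. Put $g_p=s(\varphi_p)\in J(\Lambda(\!(z_p)\!))$. We claim that there is a morphism $g\colon\spec\Lambda\times(\PP^1\setminus S)\to J$ such that
\begin{equation}\label{eq:factor}
g\,g_p^{-1}\in J(\Lambda[[z_p]])\quad\text{for all }p\in S.
\end{equation}
For $J=\mathbb G_a$, take a rational function with the prescribed principal parts. In general, solve the problem modulo a central subgroup $\mathbb G_a$, lift the solution, and correct it using the case of $\mathbb G_a$. This proves the claim. The family $gf_0$ is regular outside $S$, and its expansion at $p$ is $(gg_p^{-1})\varphi_p$. By flat descent it is a family of sections over all of $\PP^1$. It satisfies the conditions at $S$ because each $\Phi_p$ is $J$-stable.

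By smoothness, formal sections through $\Phi_p$ exist. Taking $\Lambda=\CC$ proves nonemptiness.

Now let $f_0$ and $f_1$ both satisfy the conditions, and enlarge $S$ so that $s(f_1)$ is regular outside it. For each $p\in S$, choose a smooth connected affine curve that maps to $\Phi_p$, with two distinct points mapping to $f_0(p)$ and $f_1(p)$. We may assume that its image lies in an affine open subset of $\cE$. By smoothness, we can extend this map order by order to a family of formal sections that equals $f_0$ and $f_1$ at the two points. Apply the construction over the product of these curves, which has two distinguished points. At the first, every $g_p$ equals $1$. By~\eqref{eq:factor}, $g$ is then regular on $\PP^1$, hence constant. At the second, $g\,s(f_1)^{-1}$ is constant for the same reason. So our family joins a $J$-translate of $f_0$ to a $J$-translate of $f_1$. Since $J$ is connected, the lemma follows.
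\end{proof}

\section{The skeleton of $\Lsm$}

\subsection{Tropical stable maps}\label{sec:trop}

Consider a finite metric tree with $n$ marked legs of infinite length, and a continuous map from it to $|\Delta|$. We require that each edge and each marked leg $e$ maps into a single cone, affinely and with slope in $N$. Write $\sigma_e$ and $\sigma_v$ for the smallest cones that contain the images of $e$ and of a vertex $v$.

We also attach to each vertex $v$ a finite set of \emph{color legs}. A color leg $j$ carries a color $D_j\in\cD_{\sigma_v}$. It has no length and no image in $|\Delta|$, but we assign it the slope $u_j=\rho(D_j)$. A \emph{flag} at $v$ is an incident edge, marked leg or color leg. We write $u_i$ for the outgoing slope of a flag $i$.

\begin{definition}
These data form a \textbf{tropical stable map} if the following conditions hold at each vertex $v$.
\begin{enumerate}
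\item (Balancing) The sum of the $u_i$ over all flags at $v$ is zero.
\item (Stability) If $v$ has no color legs, and $\sigma_e=\sigma_v$ for all incident edges and marked legs $e$, then $v$ has at least three flags.
\end{enumerate}
The \textbf{type} $\Theta$ of the map consists of the tree with all its legs, cones, slopes and colors. Its \textbf{discrete data} are the slopes of the marked legs and the degrees $d(D)=\sum_j[D:D_j]$ for $D\in\cD_0$.
\end{definition}

An isomorphism of types must respect the markings, but it may permute legs of the same color. Every divisor on $X$ is linearly equivalent to a $B$-stable one. So once the contact orders are fixed, the degrees $d(D)$ carry the same information as a numerical curve class. In the same way, the color legs at $v$ record a numerical curve class on $V_{\sigma_v}$.

\subsection{The moduli space of signed maps}\label{sec:signs}

Call a color leg $j$ \emph{quadratic} if $D_j$ is quadratic, and put $\gamma_j=\gamma_{D_j}$. The \emph{branch} of a flag at $v$ is the part of the tree that is reached from $v$ through this flag. The branch of a leg is the leg itself.

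\begin{definition}
Choose a cyclic order of the flags at each vertex of $\Theta$, and a sign $\epsilon_j\in\ZZ/2$ for each quadratic leg $j$. A \textbf{signing} of $\Theta$ is an equivalence class of such choices under the following moves.
\begin{enumerate}
\item[(M1)] For some $\lambda\in N$, add $\langle\gamma_j,\lambda\rangle$ to every $\epsilon_j$.
\item[(M2)] Choose adjacent flags $i$ and $i'$ at a vertex, in either order. Exchange them, and add $\langle\gamma_j,u_i\rangle$ to $\epsilon_j$ for every quadratic leg $j$ in the branch of $i'$.
\end{enumerate}
A \textbf{signed type} is a type together with a signing.
\end{definition}

A type without quadratic legs has exactly one signing.

The tropical stable maps of type $\Theta$ form the relative interior of a rational polyhedral cone $\sigma_\Theta$. Its integral points are the maps with integral edge lengths and vertex positions. On a face of $\sigma_\Theta$, some edges have length zero and some vertices lie in smaller cones. The \emph{contraction} of $\Theta$ along this face is defined as follows. Contract the edges of length zero. If a vertex $v$ becomes $v'$, replace each color leg at $v$, say of color $E$, by a block of legs that contains $[D:E]$ legs of color $D$ for each $D\in\cD_{\sigma_{v'}}$. The result is balanced by~\eqref{eq:rho}.

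For a signed type, we merge the cyclic orders along the contracted edges and keep each block consecutive. By Lemma~\ref{lem:special}, a block that contains a quadratic leg has one of two forms, and we assign signs accordingly.
\begin{enumerate}
\item[(C1)] A quadratic leg is replaced by one quadratic leg. It keeps its sign.
\item[(C2)] A leg that is not quadratic is replaced by two quadratic legs. They receive opposite signs.
\end{enumerate}
Step III of Section~\ref{sec:proofA} shows that the contraction is stable, and that up to permuting color legs it does not depend on the representative of the signing.

\begin{definition}
The space $\Tsm^\pm_\Gamma(\Delta)$ is the colimit of the extended cones $\overline\sigma_\Theta$, taken over the signed types with discrete data $\Gamma$, along isomorphisms and contractions. The space $\Tsm_\Gamma(\Delta)$ is defined in the same way without signings.
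\end{definition}

\subsection{Pointwise tropicalization}\label{sec:pointwise}

A minimal logarithmic stable map $f\colon C\to X$ over a point has a dual tree with cones and slopes. The component $C_v$ maps to $V_{\sigma_v}$. For each $D\in\cD_{\sigma_v}$, attach to $v$ as many legs of color $D$ as the degree of $\overline D$ on $C_v$. We call the result the \emph{type of $f$}.

Choose a splitting of the logarithmic structure of the base. Away from nodes and markings, the restriction of $f$ to $C_v$ is then the same as a morphism $f_v$ to $Y_{\sigma_v}$. At a node or marking with outgoing slope $u$, the rational function $\chi^m_{\sigma_v}\circ f_v$ has order $\langle m,u\rangle$.

We say that $f$ is \emph{generic} if the nodes and markings map to $X_B$, and each $f_v$ meets the complement of $Y_{\sigma_v}^\circ$ only in the loci $D^\circ$, and does so transversally. This is an open condition on each stratum of $\Lsm_\Gamma(X)$. The strata of $X$ are $G$-orbits, so a general $G$-translate of any map is generic, by Lemma~\ref{lem:open} and Kleiman's transversality theorem. Hence the generic maps are dense in every stratum. The color legs of a generic map correspond to the points $q_j$ at which the $f_v$ meet the colors.

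\begin{lemma}\label{lem:type}
The type of a minimal logarithmic map of genus $0$ is balanced. It is stable if and only if the map is stable.
\end{lemma}

\begin{proof}
We may assume that $f$ is generic. Balancing says that the divisor of $\chi_{\sigma_v}^m\circ f_v$ has degree zero. A vertex $v$ has no color legs and satisfies $\sigma_e=\sigma_v$ for all incident $e$ exactly when $f(C_v)\subset O_{\sigma_v}\cap X_B$. This $B$-orbit is affine, so the inclusion holds exactly when $C_v$ is contracted.
\end{proof}

A point of $\Lsm_\Gamma^\an(X)$ is represented by a family over a valuation ring. Let $\Theta$ be the type of its special fiber. The valuations of the elements of the minimal monoid give a point of $\overline\sigma_\Theta$, and this defines the map $\trop$. Suppose that the generic fiber lies in the open stratum. By functoriality of tropicalization~\cite{Ul17}, the underlying map of trees is then the restriction of $C^\an\to X^\an\to\overline\Delta$ to the metrized dual graph of the special fiber, as in~\cite[Section 3.4]{R17}.

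\subsection{Shadows and their signs}

Fix a type $\Theta$, and let $Q$ be the monoid dual to $\sigma_\Theta$. Consider logarithmic curves $C$ over $\spec(Q\to\CC)$ with the dual tree and the edge lengths prescribed by $\Theta$, and with each component identified with $\PP^1$. Such a curve is determined by the positions of its nodes and markings, together with a \emph{gluing parameter} at each node. The latter is a nonzero element of the tensor product of the two tangent lines.

The universal tropical map over $\sigma_\Theta$ gives a homomorphism $M\to H^0(C,\overline\cM_C^\gp)$, and hence a logarithmic map $C\to\cA$. Put
\[
\cY=C\times_\cA X,\qquad \cY_B=C\times_\cA X_B .
\]
The scheme $\cY$ is smooth and quasi-projective over $C$, and $G$ acts on its fibers. Since $X\to\cA$ is strict, sections of $\cY\to C$ are the same as logarithmic lifts of $C\to\cA$ to $X$. Let $\cW$ be the scheme of such curves $C$ together with a section that has the color degrees prescribed by $\Theta$. By Lemma~\ref{lem:type}, it maps onto the locus of maps of type $\Theta$ in $\Lsm_\Gamma(X)$. Over $\cW$, the cone of each map is identified with $\sigma_\Theta$.

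\begin{definition}
A \textbf{shadow} consists of a curve $C$ as above, distinct smooth unmarked points $q_j\in C_v$ for the color legs $j$ at each vertex $v$, and a homomorphism
\[
\phi\colon M\to H^0\big(C\setminus\{q_j\},\cM_C^\gp\big).
\]
We require that $\phi$ lifts the given map to $\overline\cM_C^\gp$, and that $\phi(m)$ has order $\langle m,u_j\rangle$ at $q_j$. A \textbf{signed shadow} is a shadow together with a square root $r_j$ of the analytic germ of $\phi(\gamma_j)$ at $q_j$, for each quadratic leg $j$.
\end{definition}

This makes sense because, by~\eqref{eq:gamma}, $\phi(\gamma_j)$ is a rational function on $C_v$ with a double zero at $q_j$.

The lifts of the class of $m$ to $\cM_C^\gp$ form an $\cO_C^\times$-torsor. By balancing, its line bundle has the same degree on each component as $\cO(\sum\langle m,u_j\rangle q_j)$. As $C$ has genus $0$, it follows that $\phi$ exists and is unique up to the action of $A$. So the shadows form a smooth variety $\cS$. It is an $A$-torsor over the bundle of gluing parameters on a product of configuration spaces. The signed shadows form a finite \'etale cover $\cS^\pm\to\cS$.

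A generic map $f\in\cW$, with its points $q_j$ labelled by the color legs, has the signed shadow
\begin{equation}\label{eq:shadow}
\phi(m)=f^*\chi^m,\qquad r_j=\sqrt{\kappa_{D_j}}\;f^*\big(a/\sqrt\delta\big).
\end{equation}
Here $\sqrt\delta$ is the branch that equals $b$ at $q_j$.

We now attach a signing to each signed shadow. Replace each marked point of $C$, and each branch of a node, by its circle of tangent directions. Glue the two circles at each node by means of the gluing parameter. We obtain an oriented sphere $\Sigma$ with $n$ holes, cut by circles into one piece for each vertex. It is a fiber of the Kato--Nakayama space of $C$, see~\cite{KN99}. The arguments of the $\phi(m)$, divided by $2\pi$, define a continuous map
\[
\theta\colon\Sigma\setminus\{q_j\}\to N_\RR/N .
\]
It winds by $u_i$ around the circle or the point that belongs to a flag $i$.

A \emph{frame} consists of an embedding of the tree in $\Sigma$ and a lift $\widetilde\theta$ of $\theta$ to $N_\RR$ along the embedded tree. We require that each vertex lies in its own piece, that each edge crosses its own circle once and no other, and that each leg runs within its piece to its own boundary circle or point $q_j$. The orientation of $\Sigma$ gives cyclic orders at the vertices. We define signs by the equation
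\begin{equation}\label{eq:sign}
r_j/|r_j|=(-1)^{\epsilon_j}\exp\big(\pi\sqrt{-1}\,\langle\gamma_j,\widetilde\theta\rangle\big)\quad\text{near the end of the leg }j .
\end{equation}

\begin{proposition}\label{prop:shadows}
The cyclic orders and signs obtained from the frames of a signed shadow form exactly one signing. This gives a bijection between the connected components of $\cS^\pm$ and the signings of $\Theta$.
\end{proposition}

\begin{proof}
Changing the lift $\widetilde\theta$ is the move (M1). In each piece, the embedded tree is a system of disjoint arcs from one point to all the holes and punctures. It is classical that any two such systems are related by isotopies and Hurwitz moves, if the ends are allowed to slide along the circles. A Hurwitz move reroutes one arc $i'$ around the end of an adjacent arc $i$. It exchanges the two flags and changes $\widetilde\theta$ by $\pm u_i$ on the branch of $i'$. This is the move (M2), and every instance of (M2) arises in this way.

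Sliding the end of one half of an edge $i'$ once around its circle changes $\widetilde\theta$ by $\pm u_{i'}$ on the branch of $i'$. By balancing, this has the same effect on signs as moving $i'$ past all other flags at its vertex by (M2). The first claim follows.

Frames can be carried along paths in $\cS^\pm$, and the signs in~\eqref{eq:sign} are then constant. So the signing is constant on connected components. Every signing occurs, since the cyclic orders and the square roots $r_j$ can be chosen freely.

Suppose that two signed shadows have the same signing. Choose frames for them with the same cyclic orders and the same signs. On each component $\PP^1$, the two systems of arcs have the same cyclic order, so an isotopy of the sphere carries the first to the second. This moves the special points along a path, which we lift to $\cS^\pm$. We may thus assume that the pointed components and their arcs agree. The two framed shadows then differ only in the gluing parameters, the twisting of the edges around their circles, the action of $A$ on $\phi$, and the lift $\widetilde\theta$. Moving each gluing parameter along a path in $\CC^\times$ with a suitable winding number removes the first two differences. Moving $\phi$ along a suitable path in $A$ removes the last two. The framed shadows now agree, and by~\eqref{eq:sign} so do the $r_j$.
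\end{proof}

\subsection{Lifting shadows}

\begin{proposition}\label{prop:lift}
Every signed shadow is the signed shadow of a generic map. If the signed shadows of two generic maps lie in the same connected component of $\cS^\pm$, then the maps lie in the same connected component of $\cW$.
\end{proposition}

\begin{proof}
\textbf{The space of lifts.} Fix a shadow. Over a neighborhood of $q_j\in C_v$, the family $\cY$ is the product of the curve with $Y_{\sigma_v}$. In its open subset $C\times(Y_{\sigma_v}^\circ\cup D_j^\circ)$, blow up $\{q_j\}\times D_j^\circ$. Then remove the strict transforms of the fiber over $q_j$ and of $C\times D_j^\circ$. In terms of a coordinate $z$ at $q_j$ and a local equation $w$ of $D_j$, we have adjoined $(w/z)^{\pm1}$. Gluing these pieces to $\cY_B$ gives a smooth quasi-projective family $\cY'\to C$ with an action of $B$. Its fiber over $q_j$ is the normal bundle of $D_j^\circ$ with its zero section removed. Its sections are the sections of $\cY$ that meet $D_j^\circ$ transversally at each $q_j$ and lie in $\cY_B$ elsewhere.

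The ratios $\chi^m/\phi(m)$ are units on $\cY'$. Away from the $q_j$, this is because the two terms have the same class in the characteristic sheaf. At $q_j$, it is because they have the same order. They define a $B$-equivariant map $\cY'\to A$. This map is smooth and surjective on each fiber over $C$, because $B$ acts transitively on $A$. Let $\cE$ be the preimage of $1\in A$. Then $\cE\to C$ is smooth and surjective, and its sections are exactly the generic maps with the given shadow. By Lemma~\ref{lem:fan}, all its fibers away from the $q_j$ are $U$-orbits, including those over the nodes.

\smallskip\noindent
\textbf{Existence.} Let $j$ be a quadratic leg, with simple root $\alpha$. The square root $r_j$ attached to a section is determined by the leading coefficient of $a/b$, which is a locally constant function on $\cE_{q_j}$. Since $2\alpha\in M$ and $\alpha\notin M$, there is an element $t\in T$ that acts trivially on $A$ and has $\alpha(t)=-1$. It preserves $\cE$ and changes the sign of $a/b$. So both square roots occur on $\cE_{q_j}$.

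For each color leg $j$, choose a connected component $\Phi_{q_j}$ of $\cE_{q_j}$. If $j$ is quadratic, choose one that gives the prescribed $r_j$. Lemma~\ref{lem:sections} with $J=U$ provides a section over each $C_v$ that passes through these components. The dual graph is a tree and the fibers over the nodes are $U$-orbits. We can therefore translate these sections, one after another, by elements of $U$ so that they agree at the nodes. This proves the first assertion.

\smallskip\noindent
\textbf{Maps with the same signed shadow.} Let $f$ and $f'$ be sections of $\cE$ that give the same $r_j$. We show that they lie in the same connected component of $\cW$. We use the group $B^+$, since Lemma~\ref{lem:local} applies only to $R$-stable colors.

Over a component $C_v$, repeat the construction above with $B^+$ in place of $B$. That is, start from $B^+\cY_B$, and modify it along $B^+D_j^\circ$ at those $q_j$ for which $D_j$ is $R$-stable. For $m\in M_{\sigma_v}^+$, the function $\chi^m/\phi(m)$ is an eigenvector for $B^+$, and $\phi(m)$ has order zero at the other $q_j$. So these functions are units on the modified family. Setting them equal to $1$ defines a smooth family $\cE_v^+\to C_v$ with an action of $U^+$. All but finitely many of its fibers are $U^+$-orbits. Both $f$ and $f'$ give sections of $\cE_v^+$, and every section of $\cE_v^+$ gives a section of $\cY$ over $C_v$.

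At a point $q_j$ with $D_j$ stable under $R$, Lemma~\ref{lem:local} shows that $f$ and $f'$ pass through the same connected component $\Phi_{q_j}$ of the smooth fiber of $\cE_v^+$. At a node or marking $p$, put $\Phi_p=U^+f(p)$. This orbit contains $f'(p)$. By Lemma~\ref{lem:sections} with $J=U^+$, the sections of $\cE_v^+$ that satisfy these conditions form a connected space $\mathcal Z_v$.

To glue, we use the following observation. Suppose that two connected spaces with $U^+$-actions map equivariantly to one $U^+$-orbit, by maps $e_1$ and $e_2$. Then their fiber product is connected. Indeed, it is the image of the space of triples $(x_1,x_2,g)$ with $e_1(x_1)=g\,e_2(x_2)$. This space is a fiber bundle over the product, and its fibers are cosets of closed subgroups of $U^+$, which are connected. Applying the observation to one edge at a time, we find that the tuples in $\prod_v\mathcal Z_v$ that agree at the nodes form a connected space. It parametrizes sections of $\cY$ and contains $f$ and $f'$. Color degrees are constant in a connected family, so it maps to $\cW$.

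\smallskip\noindent
\textbf{Varying the shadow.} The previous two steps give a well-defined function $\cS^\pm\to\pi_0(\cW)$. It remains to show that it is locally constant. The construction of $\cE$ works in families over $\cS$. For a section $f$, the map $\mathfrak u\otimes\cO_C\to f^*T_{\cE/C}$ is surjective outside finitely many points. Since $C$ has genus $0$, it follows that $H^1(C,f^*T_{\cE/C})=0$. Hence $f$ extends to a family of sections over an analytic neighborhood of its shadow, and the $r_j$ vary continuously in this family.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

Both $\overline\fS$ and $\Tsm_\Gamma^\pm(\Delta)$ are colimits of extended cones. We match the cones, then their automorphisms, and then their faces.

\smallskip\noindent
\textbf{Step I. The strata are the signed types.} A generic map has a type by Lemma~\ref{lem:type}, and a signing by~\eqref{eq:shadow} and Proposition~\ref{prop:shadows}. The parametrizations of the components and the splittings of the logarithmic structure of the base vary in connected families, so they do not affect the signing. Relabelling the points $q_j$ changes it by an isomorphism. The generic maps are open and dense in each stratum, and strata are smooth, so the generic locus of a stratum is connected. Each stratum therefore has a well-defined signed type, up to isomorphism. By Propositions~\ref{prop:shadows} and~\ref{prop:lift}, every signed type belongs to exactly one stratum. By Section~\ref{sec:skeletons}, the cone of this stratum is $\sigma_\Theta$ with its integral structure.

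\smallskip\noindent
\textbf{Step II. The monodromy is the automorphism group.} A loop in a stratum, based at a generic map $f$, can be moved into the generic locus. It then induces an automorphism of the type that preserves the signing. Conversely, let $\iota$ be an automorphism of the signed type. Two labellings of $f$ that differ by $\iota$ give signed shadows with the same signing. By Propositions~\ref{prop:shadows} and~\ref{prop:lift}, the corresponding points of $\cW$ are joined by a path. The image of this path is a loop in the stratum, and it acts on $\sigma_\Theta$ by $\iota$.

\smallskip\noindent
\textbf{Step III. The faces are the contractions.} Let $f_0$ be a generic map of type $\Theta$, and fix a face of $\sigma_\Theta$. In a chart around $f_0$, this face corresponds to a branch of a stratum. Let $f_t$ be a generic map on that branch, close to $f_0$. The tree of $f_t$, with its cones and slopes, is the one given by the face. We must compute its color legs and its signing.

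Choose a small closed disc $\mathbb D_j$ around each $q_j\in C_v$, and extend it to the nearby curves. Outside these discs, $f_t$ maps to $X_B$. Suppose that $v$ becomes the vertex $v'$, and put $E=D_j$. Both $f_0$ and $f_t$ map $\mathbb D_j$ to $V_{\sigma_{v'}}$. For $D\in\cD_{\sigma_{v'}}$, the pullback $f_0^*\overline D$ has degree $[D:E]$ on the disc, because $f_0$ is transverse to $E$. Hence $f_t$ meets $D$ at $[D:E]$ points of $\mathbb D_j$. So the type of $f_t$ is the contraction of $\Theta$. In particular, the contraction is stable.

Choose any frame for $f_0$. The surfaces $\Sigma$ form a fiber bundle over the Kato--Nakayama space of the chart, as one sees from the local equation $xy=t$ of a node. Outside the discs, the map $\theta$ is continuous in this family. Carry the frame to $f_t$ outside the discs. Within each disc, continue the leg by a small star that ends at the new points. Now collapse, by an isotopy, the edges that no longer cross a circle, including the stems of these stars. We obtain a frame for $f_t$ with the cyclic orders prescribed in Section~\ref{sec:signs}.

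It remains to find the signs in a disc $\mathbb D_j$ where $f_t$ meets a quadratic color $D$. By Lemma~\ref{lem:special}, we may assume that the disc maps to $\Omega$. Trivialize $\cO(\overline D)$ near $f_0(q_j)$, and regard $a,b,c,\delta$ as functions on the disc. For $f_t$, the disc maps to $\Omega\cap O_{\sigma_{v'}}$, where $\delta$ has no zero. Choose a branch of $\sqrt\delta$ on the whole disc, and put
\[
h=\sqrt{\kappa_D}\;a/\sqrt\delta .
\]
This is a single-valued square root of $f_t^*\chi^{\gamma_D}$. So $h/|h|$ and $\exp(\pi\sqrt{-1}\langle\gamma_D,\widetilde\theta\rangle)$ differ by one constant sign along the entire star. At a zero $q$ of $a$, the square root in~\eqref{eq:shadow} is $h$ if $b(q)=\sqrt\delta(q)$, and it is $-h$ if $b(q)=-\sqrt\delta(q)$.

In case (1) of Lemma~\ref{lem:special}, there is one zero $q$, and $\delta$ has no zero for $f_0$ either. All these data vary continuously from $f_0$ to $f_t$, so the sign is unchanged. This is (C1).

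In case (2), for $f_0$ we have $(a:b:c)=(z^2:2z:1)$ in a suitable coordinate on the disc. As $f_t$ tends to $f_0$, the function $\sqrt\delta$ tends uniformly to zero. By Rouch\'e's theorem, each factor on the left side of
\[
(b-\sqrt\delta)(b+\sqrt\delta)=4ac
\]
has exactly one zero in the disc. The function $c$ has none. So the two zeros of $a$ have opposite signs. This is (C2).

Thus the signed type of $f_t$ is the contraction of the signed type of $f_0$. Every representative of the signing of $f_0$ comes from a frame, so the contraction is also independent of the representative.

The three steps identify the two diagrams of cones, and so give the isomorphism $\trop_\fS$. The maps $\mathbf p$ and $\trop$ are both computed by taking valuations of the minimal monoid of the special fiber. Hence the diagram in the theorem commutes.\qed

\section{Faithfulness and realizability}

\subsection{Extended example: The plane with a conic}

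Let $X=\PP^2$, with boundary the conic $\delta=0$ and with $G=\SL_2$. The open stratum has one color $D$, a tangent line, and it is quadratic. The conic has one color $E$, a point, and $[D:E]=2$. We have $M=\ZZ\gamma_D$. If we identify $N$ with $\ZZ$ by pairing with $-\gamma_D$, then
\[
|\Delta|=\RR_{\geq0},\qquad\rho(D)=-2,\qquad\rho(E)=-4 .
\]

Consider the type with one vertex at the origin, $d$ color legs, and marked legs of slopes $c_i$. Balancing reads $\sum c_i=2d$. The move (M1) changes all signs at once. If some $c_i$ is odd, then (M2) can change any single sign, so there is one signing. If all $c_i$ are even, a signing is an unordered division of the color legs into two groups. There are then $\lfloor d/2\rfloor+1$ signed types. This has a classical explanation. Such a curve lifts to the double cover $\PP^1\times\PP^1$ branched along the conic, and the sizes of the two groups give the bidegree of the lift.

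Signs can matter in the boundary even when the moduli space is irreducible. Take $d=3$ and $(c_i)=(2,2,1,1)$. Consider the type with two vertices at the origin, joined by an edge of slope zero, where the first vertex carries two color legs and the two marked legs of slope $2$. There are two signings, according to whether these two color legs have equal or opposite signs. So one ray of $\Tsm_\Gamma(\Delta)$ corresponds to two boundary divisors. On one of them, the first component is a double cover of a tangent line. On the other, it is a bitangent conic.

\subsection{Proof of Theorem~\ref{thm:B}}

If there are no quadratic colors, every type has one signing. So (2) implies (1), by Theorem~\ref{thm:A}.

Suppose that (2) fails. We construct a vertex like the first vertex of the example. Choose a quadratic color $D\in\cD_\sigma$, with $\sigma$ maximal among the cones that have one, and write $\gamma=\gamma_D$. By Lemma~\ref{lem:special}, the function $\chi^{-\gamma}$ on $V_\sigma\cap X_B$ is regular and vanishes on every smaller stratum. Hence $\gamma$ is negative on $\tau\setminus\sigma$ for every cone $\tau\supsetneq\sigma$. Such a cone exists, because $O_\sigma$ has a nonconstant eigenfunction and so is not a flag variety.

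Let $K\subset N_\RR$ be the cone generated by $-\sigma$, the cones $\tau\supset\sigma$, and the vectors $\rho(D')$ for those $D'\in\cD_\sigma$ that are not $R$-stable. We claim that
\begin{equation}\label{eq:claim}
-\rho(D)\in K .
\end{equation}
If not, some $m\in M$ is nonnegative on $K$ and positive on $\rho(D)$. Then $m\in\sigma^\perp$, and $m$ is not proportional to $\gamma$. The rational function $\chi^m$ on $V_\sigma$ has poles only along closures of $R$-stable colors. The $G$-translates of such a closure are $R$-stable and have no common point, so they define an $R$-invariant morphism to a projective space. Consequently, the closure of a general $R$-orbit is disjoint from the poles of $\chi^m$. That closure is complete, so $\chi^m$ is $R$-invariant.

It follows that the spherical homogeneous space $O_\sigma/R$ has rank at least two. Its spherical root $\gamma$ vanishes on a facet of the valuation cone. So there is a nontrivial invariant valuation $\nu$ of $\CC(O_\sigma/R)$ with $\nu(\chi^\gamma)=0$. Extend $\nu$ to $\CC(O_\sigma)$, and make the extension $G$-invariant by evaluating it on general translates of functions~\cite[Section 3]{LV83}. Its center on $V_\sigma$ is a proper $G$-stable subvariety, so it is $V_\tau$ for some $\tau\supsetneq\sigma$. But $\chi^{-\gamma}$ vanishes there. This contradicts $\nu(\chi^\gamma)=0$, and proves~\eqref{eq:claim}.

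We therefore have a relation
\[
\rho(D)+\sum_iw_i+\sum_kt_k\,\rho(D'_k)=0 .
\]
Here each $w_i$ is a nonzero rational vector in $\tau_i-\sigma$ for some $\tau_i\supset\sigma$, the $t_k$ are nonnegative rational numbers, and the $D_k'$ are not $R$-stable. We build a tree, allowing rational slopes and rational numbers of color legs for the moment.

Put a vertex $v$ at a rational point $x$ in the relative interior of $\sigma$. Give it the color legs that appear in the relation, and a marked leg of slope zero. For each $i$, attach a short edge of slope $w_i$ that ends at a rational point $x_i\ne0$. The vector $w_i$ lies in the span of the smallest cone containing $x_i$. So $w_i+sx_i$ lies in that cone for a large integer $s$. At $x_i$, attach a marked leg of slope $w_i+sx_i$ and an edge of slope $-sx_i$ that ends at the origin.

Since $X$ has no nonconstant regular functions, $|\Delta|$ and $\rho(\cD_0)$ together generate $N_\RR$ as a convex cone. So each new vertex at the origin can be balanced by marked legs and color legs. Finally, multiply the slopes of all edges and marked legs, and the numbers of color legs, by a sufficiently divisible positive integer, and rescale the lengths accordingly. We obtain a tropical stable map in which the edges at $v$ have slopes in $2N$, and $v$ has at least two legs of color $D$.

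By~\eqref{eq:gamma}, the number $\langle\gamma,u_i\rangle$ is even for every flag $i$ at $v$. So the moves (M2) at $v$ do not change the signs of the legs of color $D$ at $v$. Every other move changes all of these signs or none. Automorphisms of the type fix $v$, because it carries a marked leg. Hence a signing in which these signs are all equal is not isomorphic to one in which they are not. By Theorem~\ref{thm:A}, the map $\overline\fS\to\Tsm_\Gamma(\Delta)$ is not injective for these discrete data. Thus (1) implies (2).

Now let $G$ be reductive. Condition (3) says that the open stratum has no quadratic color, so (2) implies (3). Conversely, let $E\in\cD_\tau$ be quadratic, with simple root $\alpha$. Since $\rho(E)\neq0$, equation~\eqref{eq:rho} gives a color $D\in\cD_0$ with $E\subset\overline D$. For $y\in X_B$, the condition $gy\in\overline D$ defines a divisor on the line $B\backslash P_\alpha$, and its degree does not depend on $y$. Taking $y\in O_\tau$ shows that the degree is at least two. Now take $y$ in the open stratum. The degree is zero if $\alpha$ does not move $D$, and it is one in cases (i)--(iii) of the table. So $D$ is quadratic, and (3) fails.\qed

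\subsection{Proof of Theorem~\ref{thm:C}}

Every type has a signing. By Theorem~\ref{thm:A}, a tropical stable map is therefore the tropicalization of a point of $\fS$. Such a point lies in the analytification of the locus where the logarithmic structure of $\Lsm_\Gamma(X)$ is trivial. This locus parametrizes maps from $\PP^1$ that meet the boundary only at marked points. This proves (1).

For (2), take the product of two opposite Borel subgroups of $H$. The lattice $M$ consists of the pairs $(\lambda,-\lambda)$, where $\lambda$ is a character of a maximal torus of $H$. It contains no nonzero multiple of a root of $H\times H$. By Lemma~\ref{lem:fan}, cases (iii) and (iv) of the table do not occur for any stratum. In particular Theorem~\ref{thm:B} applies.

By~\cite[Proposition 2.3]{Kn14}, a simple root $\alpha$ moves a color whenever $\alpha^\vee|_M\neq0$, and in cases (i) and (ii) this color satisfies $\rho(D)=\alpha^\vee|_M$. Apply this to each $Y_\sigma$. It shows that $\rho(\cD_\sigma)$ is the set of simple coroots of $H$, in the convention where the valuation cone $|\Delta|$ is the antidominant chamber. Changing the sign of $N$ gives the stated form of the balancing condition.\qed

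\subsection{Groups that are not linear}\label{sec:albanese}

Finally, let $X$ be any projective toroidal embedding without self-intersection such that $T_X^{\log}$ is globally generated. Let $G$ be the identity component of the group of automorphisms that preserve the boundary. Let $G_{\mathrm{aff}}$ be its largest connected linear subgroup, and let $I$ be the product of $G_{\mathrm{aff}}$ with the stabilizer of a point of the open orbit. Then $G/I$ is an abelian variety, and $I=G_{\mathrm{aff}}F$ for a finite central subgroup $F$, by~\cite[Lemma 1.2.1]{Br07}.

The map from the open orbit to $G/I$ extends to $X$, because $X$ has rational singularities. Thus $X=G\times^IX'$, where the fiber $X'$ is log homogeneous under $G_{\mathrm{aff}}$. Curves of genus $0$ are contracted by the map to $G/I$. Taking all discrete data together, we obtain
\[
\Lsm(X)=G\times^I\Lsm(X').
\]
This stack has the strict \'etale Galois cover $G\times^{G_{\mathrm{aff}}}\Lsm(X')$, whose group is a quotient of $F$. Since $G$ and $G_{\mathrm{aff}}$ are connected, the cover has the same strata, cones and monodromy as $\Lsm(X')$. By Theorem~\ref{thm:A}, the skeleton of $\Lsm(X)$ is therefore the quotient by $F$ of the space of signed tropical stable maps for $X'$.

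The action is explicit. An element of $F$ commutes with $G_{\mathrm{aff}}$, so it multiplies each $\chi^m$ by a constant $\exp(2\pi\sqrt{-1}\langle m,\lambda\rangle)$, for some $\lambda\in N_\QQ$. It fixes the fan and permutes the colors of each cone. It preserves each quadratic color together with its map $\psi$, so the numbers $\langle\gamma_j,\lambda\rangle$ are integers. By~\eqref{eq:sign}, it adds $\langle\gamma_j,\lambda\rangle$ to each sign $\epsilon_j$.

\begin{thebibliography}{99}

\bibitem{ACP15} D.~Abramovich, L.~Caporaso, and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{AC14} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).

\bibitem{ACMW17} D.~Abramovich, Q.~Chen, S.~Marcus, and J.~Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. 19 (2017).

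\bibitem{Bor91} A.~Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{Br07} M.~Brion, \emph{Log homogeneous varieties}, arXiv:math/0609669.

\bibitem{CZa} Q.~Chen and Y.~Zhu, \emph{On the irreducibility of the space of genus zero stable log maps to wonderful compactifications}, arXiv:1408.6105.

\bibitem{CZb} Q.~Chen and Y.~Zhu, \emph{$\mathbb A^1$-curves on log smooth varieties}, arXiv:1407.5476.

\bibitem{Col25} D.~Coles, \emph{Spherical tropical curves are balanced}, arXiv:2505.04839.

\bibitem{CU25} D.~Coles and M.~Ulirsch, \emph{Towards the tropicalization of reductive groups}, arXiv:2503.21654.

\bibitem{GN10} D.~Gaitsgory and D.~Nadler, \emph{Spherical varieties and Langlands duality}, arXiv:math/0611323.

\bibitem{GS13} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).

\bibitem{KN99} K.~Kato and C.~Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\CC$}, Kodai Math. J. 22 (1999).

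\bibitem{KNSZ} P.~Kennedy-Hunt, N.~Nabijou, Q.~Shafi, and W.~Zheng, \emph{Divisors and curves on logarithmic mapping spaces}, arXiv:2209.00630.

\bibitem{KP01} B.~Kim and R.~Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.

\bibitem{Kn91} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, in Proceedings of the Hyderabad Conference on Algebraic Groups, 1991.

\bibitem{Kn95} F.~Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995).

\bibitem{Kn14} F.~Knop, \emph{Localization of spherical varieties}, arXiv:1303.2561.

\bibitem{LV83} D.~Luna and T.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983).

\bibitem{R17} D.~Ranganathan, \emph{Skeletons of stable maps I: Rational curves in toric varieties}, arXiv:1506.03754.

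\bibitem{RSW19} D.~Ranganathan, K.~Santos-Parker, and J.~Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry II}, arXiv:1709.00490.

\bibitem{RW20} D.~Ranganathan and J.~Wise, \emph{Rational curves in the logarithmic multiplicative group}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{SV17} Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem{SW22} Y.~Sakellaridis and J.~Wang, \emph{Intersection complexes and unramified $L$-factors}, arXiv:2009.03943.

\bibitem{TV21} J.~Tevelev and T.~Vogiannou, \emph{Spherical tropicalization}, Transform. Groups 26 (2021).

\bibitem{Tho98} J.~F.~Thomsen, \emph{Irreducibility of $\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998).

\bibitem{Thu07} A.~Thuillier, \emph{G\'eom\'etrie toro\"idale et g\'eom\'etrie analytique non archim\'edienne}, Manuscripta Math. 123 (2007).

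\bibitem{Ul17} M.~Ulirsch, \emph{Functorial tropicalization of logarithmic schemes: the case of constant coefficients}, Proc. Lond. Math. Soc. 114 (2017).

\end{thebibliography}

\end{document}
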